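# The eternal multiplicative coalescent encoding via first passage times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limic (2019) proved that every non-constant extreme eternal multiplicative coalescent can be read off a single Lévy-type path. The state at time $t$ is obtained by adding drift $t$ to the path and listing the lengths of its excursions above past minima. We give a short proof of this theorem, for all parameters, by working with the first passage function of the path. Adding drift acts on this function through a least fixed point equation, and Sellke's threshold construction identifies that equation with the random graph. The proof needs neither convergence of excursion lengths nor the Feller property. It also reproves the existence of these coalescents, due to Aldous and Limic (1998).

## 1. Introduction

Let the edges of a complete graph arrive at independent exponential times of rate one. There are $xy$ potential edges between two components with $x$ and $y$ vertices. The component sizes of this Erdős–Rényi process therefore follow the rule of the *multiplicative coalescent*: two blocks with masses $x$ and $y$ are replaced, at rate $xy$, by one block with mass $x+y$.

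### 1.1. The graphical construction of 1997

Let $l^2_\searrow$ be the set of non-increasing, non-negative, square-summable sequences, with the $l^2$ norm $\|\cdot\|$. Given $\mathbf x\in l^2_\searrow$, take a vertex $i$ of mass $x_i$ for each $x_i>0$. Let the edges $\{i,j\}$ arrive at independent exponential times with rates $x_ix_j$. Denote by $G(\mathbf x,q)$ the graph at time $q$, and by $P_q(\mathbf x,\cdot)$ the law of its ordered component masses.

Aldous [1] showed that $(P_q)$ is a Markov semigroup on $l^2_\searrow$, and this defines the multiplicative coalescent. An *eternal* multiplicative coalescent is a Markov process with these transition kernels, indexed by $\mathbb R$. Its law is determined by its one-dimensional marginals.

### 1.2. The eternal versions of 1998

Let $\mathcal I$ be the set of triples $(\kappa,\tau,\mathbf c)$ with $\kappa\ge0$, $\tau\in\mathbb R$, $c_1\ge c_2\ge\dots\ge0$ and $\sum_j c_j^3<\infty$, such that

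$$\kappa>0\quad\text{or}\quad\sum_jc_j^2=\infty. \tag{1.1}$$

Fix such a triple. Take a standard Brownian motion $w$ and exponential variables $\xi_j$ with rates $c_j$, all independent. For $t\in\mathbb R$ and $s\ge0$ put

$$V^{\mathbf c}(s)=\sum_j\big(c_j1_{(\xi_j\le s)}-c_j^2s\big),\qquad W^t(s)=\sqrt\kappa\,w(s)-\tfrac12\kappa s^2+V^{\mathbf c}(s)+(t-\tau)s .$$

The $j$th term of the series equals

$$\big(c_j1_{(\xi_j\le s)}-c_j^2(\xi_j\wedge s)\big)-c_j^2(s-\xi_j)^+ . \tag{1.2}$$

This is a martingale with variance at most $c_j^3s$, minus a non-decreasing process with mean at most $c_j^3s^2/2$. By Doob's inequality the series converges uniformly on compact intervals, in $L^1$. So $W^t$ is càdlàg and has no negative jumps.

Write $\underline f(s)=\inf_{u\le s}f(u)$ and $B^t=W^t-\underline W^t$. The *excursions* at time $t$ are the maximal intervals on which $B^t>0$.

**Theorem 1.1** (Aldous and Limic [2]). *There is an eternal multiplicative coalescent whose marginal at each time $t$ is the law of the ordered excursion lengths of $B^t$.*

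Its law is denoted by $\mu(\kappa,\tau,\mathbf c)$. By [2], these are all the non-constant extreme eternal laws. We recall Theorem 1.1 only in order to name the law. It is not used below, and it follows from our proof.

### 1.3. The main result

At the instant when two excursions merge, they may still be separated by a zero of $B^t$. Right-continuity in $t$ requires that they already count as one block (see Remark 5.1). We therefore define a *flat* at time $t$ to be a maximal non-degenerate interval on which $\underline W^t$ is constant. Up to endpoints, this is the notion of excursion used in [12].

Let $\mathbf X(t)$ list the lengths of the flats in non-increasing order, and let $\mathbf X^\circ(t)$ list those of the excursions. We prove the theorem under both conventions.

**Theorem 1.2** (Limic [11], Theorem 1.2). *Let $(\kappa,\tau,\mathbf c)\in\mathcal I$.*

*(a) The process $(\mathbf X(t),\,t\in\mathbb R)$ is an eternal multiplicative coalescent with law $\mu(\kappa,\tau,\mathbf c)$. Almost surely its path is a càdlàg function with values in $l^2_\searrow$.*

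*(b) Almost surely, $\mathbf X^\circ(t)\in l^2_\searrow$ and $\mathbf X^\circ(t+)=\mathbf X(t)$ for all $t$, and $\mathbf X^\circ(t)=\mathbf X(t)$ at all continuity times of $\mathbf X$. Each fixed $t$ is almost surely a continuity time. In particular, $\mathbf X^\circ$ also has law $\mu(\kappa,\tau,\mathbf c)$.*

The lengths of the flats are the jumps of the first passage function $T_t$ of $W^t$. We show that, given these jumps, their locations are independent and exponential, with rates equal to their sizes. For a function with this property, adding drift runs the multiplicative coalescent. Finite walks give rise to such functions, and a finite limit of them can fail to have the property only through an additional linear term. A linear term in $T_t$ would make $T_{t+q}$ infinite for large $q$, which (1.1) forbids.

### 1.4. Comments on the literature and related work

The Brownian case of Theorem 1.2 was announced by Armendáriz [3], whose approach was elaborated by Uribe Bravo [16]. Its first published proof, by Broutin and Marckert [5], uses Prim's algorithm. Bertoin [4] had earlier found an analogous encoding for the additive coalescent.

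Limic [11] treats finitely many blocks by matching simultaneous breadth-first walks with Uribe's diagram, whose law is computed by iterated integration. The passage to the limit then uses convergence of the walks jointly in $t$, the excursion lemma and Feller property of [1], and the $l^2$ convergence theorem of [2] (Proposition 7 there, which rests on Sections 2.5–2.6).

The closest work to ours is that of Martin and Ráth [12], and the overall plan is theirs. They call the property described above *exponential excursion levels*, and trace it to [1], equation (72), and to Armendáriz. They prove that adding drift to a function with this property produces the coalescent. Their argument, which also covers deletion of blocks, passes through an interval coalescent, a particle system and a truncation analysis. In their Section 6.1 they sketch a proof that $W^t$ has the property.

Thus Propositions 2 and 7 below are, in substance, statements from [12]. The contribution here lies in their proofs. The first is one comparison of two explorations, followed by a monotone limit. The second replaces the analysis of excursions by compactness and the exclusion of a linear term. Beyond the definition of $P_q$, only textbook results are used.

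Several other ideas are borrowed. The exponential thresholds of Section 3 are Sellke's device for epidemics [15]. Martin-Löf [13] connected near-critical epidemics with Brownian first passage to a parabola. First hitting times, in the sense of Chaumont and Marolleau [6], are used to encode multi-type random graphs in [7, 8]. Corollary 3 is the intertwining argument of Rogers and Pitman [14]. Lemma 6 parallels Kallenberg's convergence criteria for exchangeable increments [10], and Lemma 8 is a form of an inequality from [1].

Section 2 collects deterministic facts about first passage, and Section 3 links them to the random graph. Section 4 passes to the limit, at one fixed time. The proof of Theorem 1.2 is completed in Section 5.

## 2. First passage functions

Let $\mathcal F$ be the set of non-decreasing, left-continuous functions $F:[0,\infty)\to[0,\infty]$ with $F(0)=0$, equipped with the $\sigma$-field generated by evaluations. If $F$ is finite and its jumps $F(y+)-F(y)$ are square-summable, let $J(F)\in l^2_\searrow$ be their ordered sequence. For $q>0$ define

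$$\Phi_qF(y)=\min\{s\ge0:\ F(y+qs)\le s\},\qquad\min\emptyset=\infty .$$

The iterates $s_0=0$, $s_{k+1}=F(y+qs_k)$, with $F(\infty)=\infty$, increase and stay below every element of this set. If their limit is finite, it belongs to the set by left-continuity. So the minimum exists and is a measurable function of $F$. Left-continuity of $F$ also gives $\Phi_qF\in\mathcal F$.

By a *path* we mean a càdlàg function $f$ with no negative jumps and with $f(0-)=f(0)=0$. For a path, $s\mapsto f(s-)$ is lower semicontinuous, and $\underline f(s)=\min_{u\le s}f(u-)$ is continuous. The *first passage function* of $f$ is

$$T_f(y)=\min\{s\ge0:\ f(s-)\le-y\},\qquad y\ge 0.$$

For finite $s$ we have

$$T_f(y)\le s\iff\underline f(s)\le-y. \tag{2.1}$$

Hence $T_f\in\mathcal F$. If $T_f$ is finite, then $\{\underline f=-y\}=[T_f(y),T_f(y+)]$, so the jumps of $T_f$ are the lengths of the flats of $f$.

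**Lemma 1.** *Let $f$ and $f_n$ be paths.*

*(a) If $q>0$ and $g(s)=f(s)+qs$, then $T_g=\Phi_qT_f$.*

*(b) If $f_n\to f$ locally uniformly and $T_f(y+)=T_f(y)$, then $T_{f_n}(y)\to T_f(y)$.*

*Proof.* (a) If $g(s-)\le-y$, then $T_f(y+qs)\le s$. Conversely, suppose that $T_f(y+qs)\le s$. Then some $u\le s$ has $f(u-)\le-y-qs\le-y-qu$, so $T_g(y)\le s$.

(b) If $s<T_f(y)$, then $\underline f(s)>-y$. If $s>T_f(y+)$, then $\underline f(s)<-y$. Each strict inequality passes to $f_n$ for large $n$, and (2.1) applies. $\square$

## 3. Sellke's thresholds meet the random graph

Let $e_1,e_2,\dots$ be independent exponential variables of rate one. For $\mathbf x\in l^2_\searrow$, give vertex $i$ the *threshold* $\theta_i=e_i/x_i$, and put

$$F_{\mathbf x}(y)=\sum_ix_i1_{(\theta_i<y)} .$$

Since $EF_{\mathbf x}(y)\le y\|\mathbf x\|^2$, this function is almost surely finite. The thresholds are almost surely distinct, so $J(F_{\mathbf x})=\mathbf x$. Denote the law of $F_{\mathbf x}$ by $K(\mathbf x,\cdot)$.

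We say that a random $F\in\mathcal F$ has *exponential levels* if its law is $\nu K=\int\nu(d\mathbf x)K(\mathbf x,\cdot)$ for some probability measure $\nu$ on $l^2_\searrow$. In that case

$$(J(F),F)\ \text{ has law }\ \nu(d\mathbf x)\,K(\mathbf x,dF). \tag{3.1}$$

**Proposition 2.** *For $\mathbf x\in l^2_\searrow$ and $q>0$, the function $\Phi_qF_{\mathbf x}$ has law $\nu K$, where $\nu=P_q(\mathbf x,\cdot)$.*

*Proof.* Write $x(A)=\sum_{i\in A}x_i$. Take $G(\mathbf x,q)$ independent of the thresholds, and set

$$H(y)=\sum_Cx(C)\,1_{(\inf_{i\in C}\theta_i<y)},$$

where $C$ runs over its components. Given the graph, these infima are independent and exponential with rates $x(C)$. Thus $H$ has law $\nu K$, and we must show that $\Phi_qF_{\mathbf x}$ has the law of $H$.

First suppose that there are $n<\infty$ vertices, and fix $0=y_0<y_1<\dots<y_m$. Starting from $A=\emptyset$, we grow a set $A$ of vertices in $m$ rounds of $n+1$ steps each, by one of two rules.

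- *Threshold rule.* At each step of round $k$, replace $A$ by $\{i:\theta_i<y_k+q\,x(A)\}$.
- *Graph rule.* At the first step of round $k$, add all $i$ with $\theta_i<y_k$. At each later step, add all neighbours of the vertices added in the preceding step.

Under either rule, once a step adds nothing, neither does the rest of the round. In particular, the last step of each round adds nothing. Under the graph rule, round $k$ ends with $x(A)=H(y_k)$. Under the threshold rule it ends with $x(A)=\Phi_qF_{\mathbf x}(y_k)$. Indeed, the final value of $x(A)$ solves $F_{\mathbf x}(y_k+qs)=s$, and by induction over the steps $x(A)$ never exceeds $\Phi_qF_{\mathbf x}(y_k)$ during the first $k$ rounds.

At the first step of round $k$ put $\delta=y_k-y_{k-1}$. At a later step put $\delta=q\,x(D)$, where $D$ is the set added in the preceding step. We claim that under both rules, given the past, the vertices $i\notin A$ are added independently with probabilities $1-e^{-\delta x_i}$.

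Under the threshold rule, the past reveals about these $\theta_i$ only that they are at least the bound used in the preceding step. That bound now rises by $\delta$, so the claim is the lack of memory of exponential variables. The same argument, with previous bound $y_{k-1}$, covers the first step of a round under the graph rule. At a later step of the graph rule, the edges between $D$ and the complement of $A$ have not yet been examined. Each $i\notin A$ independently has such an edge with probability $1-e^{-q\,x(D)x_i}$, as claimed.

The two set-valued chains therefore have the same law. This proves the proposition for finitely many vertices.

For general $\mathbf x$, define $F^n$ and $H^n$ as $F_{\mathbf x}$ and $H$, but using only the vertices $i\le n$. Then $H^n(y)\uparrow H(y)$, because connections are made by finite paths. Also $s_n=\Phi_qF^n(y)$ increases to some $s\le\Phi_qF_{\mathbf x}(y)$. If $s<\infty$, then $F^k(y+qs_n)\le s$ for $k\le n$. Letting $n\to\infty$ and then $k\to\infty$ gives $F_{\mathbf x}(y+qs)\le s$. Hence $s=\Phi_qF_{\mathbf x}(y)$ in all cases, and the identity in law passes to the limit. $\square$

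**Corollary 3.** *Let $(T_t,\,t\in\mathbb R)$ be random functions, each with exponential levels, such that $T_{t+q}=\Phi_qT_t$ for all $t$ and all $q>0$. Then $(J(T_t),\,t\in\mathbb R)$ is an eternal multiplicative coalescent.*

*Proof.* Fix $t_1<t_2<\cdots$ and write $\mathbf Y_k=J(T_{t_k})$. Suppose that, given $\mathbf Y_1,\dots,\mathbf Y_k$, the function $T_{t_k}$ has law $K(\mathbf Y_k,\cdot)$. This holds for $k=1$ by (3.1). By Proposition 2 and (3.1), the pair $(\mathbf Y_{k+1},T_{t_{k+1}})$ then has conditional law

$$P_{t_{k+1}-t_k}(\mathbf Y_k,d\mathbf x)\,K(\mathbf x,dF).$$

This gives both the required transition law and the induction hypothesis for $k+1$. $\square$

## 4. Scaling limits for first passage functions

From now on $T_t=T_{W^t}$. By Lemma 1(a),

$$T_{t+q}=\Phi_qT_t,\qquad t\in\mathbb R,\ q>0. \tag{4.1}$$

In order to apply Corollary 3, we show that each $T_t$ has exponential levels.

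**Lemma 4.** *Almost surely, for every $t$, the function $T_t$ is finite and $\inf_{y>0}T_t(y)/y=0$.*

*Proof.* By (1.2),

$$\frac{EW^t(s)}s=t-\tau-\frac{\kappa s}2-\sum_jc_j^2\,E\Big(1-\frac{\xi_j}s\Big)^+ .$$

As $s\to\infty$ the sum increases to $\sum_jc_j^2$, so the right side tends to $-\infty$ by (1.1). Moreover $\operatorname{Var}W^t(s)\le(\kappa+\sum_jc_j^3)s$. Thus $W^t(s)\to-\infty$ in probability, and $T_t$ is almost surely finite. This holds simultaneously for all integers $t$, and hence for all real $t$ by monotonicity.

Now let $q>0$ and $s=T_{t+q}(1)<\infty$. By (4.1), the point $y=1+qs$ satisfies $T_t(y)\le s<y/q$. Since $q$ is arbitrary, the infimum is zero. $\square$

**Lemma 5.** *Fix $t$. There are random functions $F_n$ with exponential levels, and a countable set $\mathcal N$, such that $(F_n(y),\,y\notin\mathcal N)$ converges to $(T_t(y),\,y\notin\mathcal N)$ in finite-dimensional distributions.*

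*Proof.* As in [2], we replace the Brownian part by many small jumps. Suppose that $\kappa>0$, and let $b=(\kappa/n)^{1/3}$. Take independent exponential variables $\eta_1,\dots,\eta_n$ of rate $b$, independent of the $\xi_j$, and let $N(s)=\#\{i:\eta_i\le s\}$. The martingale

$$M_n(s)=bN(s)-b^2\sum_{i\le n}(\eta_i\wedge s)$$

has jumps of size $b\to0$. Its quadratic variation $[M_n](s)=b^2N(s)$ has mean $nb^2(1-e^{-bs})\to\kappa s$ and variance at most $\kappa b^2s\to0$.

By the martingale central limit theorem ([9], Theorem 7.1.4), martingales started at zero converge in law to $\sqrt\kappa\,w$ if their jumps vanish uniformly and their quadratic variations tend to $\kappa s$ in probability for each $s$. Since $[M_n]$ is monotone, its convergence is locally uniform. Consequently

$$Z_n(s):=bN(s)-nb^2s=M_n(s)-\int_0^s[M_n](u)\,du$$

converges in law to the continuous process $\sqrt\kappa\,w(s)-\kappa s^2/2$. If $\kappa=0$, set $b=0$ and $Z_n=0$.

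Define

$$f_n(s)=Z_n(s)+\sum_{j\le n}\big(c_j1_{(\xi_j\le s)}-c_j^2s\big)+(t-\tau)s .$$

Apply Skorokhod's representation to $Z_n$, and pass to a subsequence along which the partial sums of $V^{\mathbf c}$ converge almost surely. We may then assume that $f_n\to W^t$ locally uniformly, almost surely. The set $\mathcal N$ of $y$ with $P(T_t(y+)>T_t(y))>0$ is countable, because the monotone function $y\mapsto E\arctan T_t(y)$ jumps at each of them. By Lemma 1(b), $T_{f_n}(y)\to T_t(y)$ almost surely for each $y\notin\mathcal N$.

It remains to compute $T_{f_n}$. We have $f_n(s)=\sum_ia_i1_{(\zeta_i\le s)}-\lambda s$, where the $a_i$ are $c_1,\dots,c_n$ and $n$ copies of $b$, and the $\zeta_i$ are independent and exponential with rates $a_i$. By (1.1),

$$\lambda=\lambda_n=\kappa^{2/3}n^{1/3}+\sum_{j\le n}c_j^2-t+\tau\longrightarrow\infty .$$

Take $n$ so large that $\lambda>0$, and let $\mathbf x$ list the masses $a_i/\lambda$ in non-increasing order. The variables $\lambda\zeta_i$ serve as their thresholds, and $f_n(s-)=\lambda\,(F_{\mathbf x}(\lambda s)-s)$. With $u=s-y/\lambda$, the inequality $f_n(s-)\le-y$ reads $F_{\mathbf x}(y+\lambda u)\le u$, and it forces $u\ge0$. Therefore

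$$T_{f_n}(y)=y/\lambda+\Phi_\lambda F_{\mathbf x}(y).$$

By Proposition 2, $F_n=\Phi_\lambda F_{\mathbf x}$ has exponential levels. Since $y/\lambda\to0$, the lemma follows. $\square$

We next describe the possible limits of functions with exponential levels. All the functions in the following lemma are built from the same sequence $(e_i)$.

**Lemma 6.** *Let $\mathbf x^n\in l^2_\searrow$. Suppose that $x_i^n\to x_i\in[0,\infty]$ for each $i$, and that $\|\mathbf x^n\|^2\to\sigma\in[0,\infty]$. Fix $y>0$.*

*(a) If $\sigma=\infty$, then $F_{\mathbf x^n}(y)\to\infty$ in probability.*

*(b) If $\sigma<\infty$, then $\beta:=\sigma-\|\mathbf x\|^2\ge0$, and $F_{\mathbf x^n}(y)\to F_{\mathbf x}(y)+\beta y$ in probability.*

*Proof.* For $\mathbf z\in l^2_\searrow$, the variable $F_{\mathbf z}(y)$ has mean $\sum_i z_i(1-e^{-z_iy})$ and variance $\sum_iz_i^2e^{-z_iy}(1-e^{-z_iy})$. The inequalities $u/(1+u)\le1-e^{-u}\le u$ and $ue^{-u}\le1$ give

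$$\frac{y\|\mathbf z\|^2}{1+yz_1}\le EF_{\mathbf z}(y)\le y\|\mathbf z\|^2,\qquad\operatorname{Var}F_{\mathbf z}(y)\le\min(z_1,1/y)\,EF_{\mathbf z}(y). \tag{4.2}$$

(a) Since $x_1^n\le\|\mathbf x^n\|$, the mean of $F_{\mathbf x^n}(y)$ tends to infinity. Its variance is at most $1/y$ times its mean, so Chebyshev's inequality applies.

(b) Fatou's lemma gives $\mathbf x\in l^2_\searrow$ and $\beta\ge0$. For fixed $k$, the first $k$ terms of $F_{\mathbf x^n}(y)$ converge almost surely to those of $F_{\mathbf x}(y)$. The remainder $R_{n,k}$ has the law of $F_{\mathbf z}(y)$ with $\mathbf z=(x^n_{k+1},x^n_{k+2},\dots)$. Here $z_1\le\|\mathbf x^n\|/\sqrt k$, and $\|\mathbf z\|^2\to\beta+\sum_{i>k}x_i^2$ as $n\to\infty$. So (4.2) gives

$$\lim_{k\to\infty}\limsup_{n\to\infty}E(R_{n,k}-\beta y)^2=0,$$

which proves (b). $\square$

**Proposition 7.** *For each $t$, the function $T_t$ has exponential levels.*

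*Proof.* The function $F_n$ of Lemma 5 has the law of $F_{\mathbf x^n}$, for a random $\mathbf x^n$ independent of $(e_i)$. The vectors $(\|\mathbf x^n\|^2,x^n_1,x^n_2,\dots)$ take values in the compact metrizable space $[0,\infty]^{\mathbb N}$. After passing to a subsequence and using Skorokhod's representation, we may assume that they converge almost surely to some $(\sigma,x_1,x_2,\dots)$. We take $(e_i)$ independent of all these vectors.

Apply Lemma 6 conditionally on the vectors. For each $y>0$, the variable $F_{\mathbf x^n}(y)$ converges in probability, in $[0,\infty]$, to

$$F(y)=\begin{cases}F_{\mathbf x}(y)+\beta y&\text{if }\sigma<\infty,\\ \infty&\text{if }\sigma=\infty.\end{cases}$$

Put $F(0)=0$. By Lemma 5, $F$ and $T_t$ have the same finite-dimensional distributions outside $\mathcal N$. Both are left-continuous, so they have the same law. The two assertions of Lemma 4 now force $\sigma<\infty$ and $\beta=0$ almost surely. Thus $F=F_{\mathbf x}$, with $\mathbf x\in l^2_\searrow$ independent of $(e_i)$. $\square$

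## 5. Conclusions

Since $\mathbf X(t)=J(T_t)$, Proposition 7, identity (4.1) and Corollary 3 show that **$\mathbf X$ is an eternal multiplicative coalescent**. It remains to check the regularity of its paths and to compare flats with excursions.

For two families of disjoint intervals, write $\mathcal A\prec\mathcal A'$ if the interior of each member of $\mathcal A$ lies in a member of $\mathcal A'$.

**Lemma 8.** *Suppose that $\mathcal A\prec\mathcal A'$ and that $\mathcal A'$ has ordered lengths $\mathbf x'\in l^2_\searrow$. Then $\mathcal A$ has ordered lengths $\mathbf x\in l^2_\searrow$, and*

$$\|\mathbf x'-\mathbf x\|^2\le\|\mathbf x'\|^2-\|\mathbf x\|^2 .$$

*Proof.* Merging or enlarging intervals can only increase the sum of their squared lengths, which gives the first claim. The $k$ longest members of $\mathcal A$ lie, up to endpoints, in at most $k$ members of $\mathcal A'$. Hence $\sum_{i\le k}x_i\le\sum_{i\le k}x_i'$. Multiply by $x_k-x_{k+1}$ and sum over $k$ to get $\|\mathbf x\|^2\le\sum_ix_ix_i'$. This is equivalent to the stated inequality. $\square$

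*Proof of Theorem 1.2.* Work on the almost sure event on which the conclusion of Lemma 4 holds and $\mathbf X(t)\in l^2_\searrow$ for all integers $t$. Let $\mathcal A_t$ and $\mathcal A_t^\circ$ be the families of flats and of excursions at time $t$. We claim that

$$\mathcal A_t\prec\mathcal A^\circ_{t'}\prec\mathcal A_{t'}\qquad\text{for }t<t'. \tag{5.1}$$

If $[l,r]$ is a flat at time $t$ and $l<s\le r$, then $W^t(s)\ge W^t(l-)$. Hence $W^{t'}(s)>W^{t'}(l-)\ge\underline W^{t'}(s)$, which is the first relation. For the second, let $f$ be a path with $\underline f(u)>\underline f(s)$. Then $v=\inf\{r:f(r)<\underline f(u)\}$ lies in $[u,s]$ and satisfies $f(v)=\underline f(v)$. So $\underline f$ is constant on every interval on which $f>\underline f$.

Let $S(t)$ be the sum of the squared lengths of the flats at time $t$. It is the area of the set

$$Q_t=\{(u,s)\in[0,\infty)^2:\ \underline W^t(u)=\underline W^t(s)\}.$$

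By (5.1) these sets increase with $t$, so $S$ is non-decreasing and everywhere finite. Since $\underline W^t(s)$ is continuous in $t$, we have $Q_t=\bigcap_{t'>t}Q_{t'}$. Hence $S$ is right-continuous.

By (5.1) and Lemma 8, both $\mathbf X$ and $\mathbf X^\circ$ take values in $l^2_\searrow$, and for $t<t'$,

$$\max\Big\{\|\mathbf X(t')-\mathbf X(t)\|^2,\ \|\mathbf X^\circ(t')-\mathbf X(t)\|^2,\ \|\mathbf X(t')-\mathbf X^\circ(t')\|^2\Big\}\le S(t')-S(t).$$

As $l^2_\searrow$ is complete, the bound on the first term shows that $\mathbf X$ is càdlàg. The bound on the second shows that $\mathbf X^\circ(t+)=\mathbf X(t)$. The bound on the third shows that $\mathbf X^\circ=\mathbf X$ at all continuity times of $\mathbf X$.

Now fix $t$. Given $\mathbf X(t-1)=\mathbf x$, the variable $S(t-1+q)$ has the law of

$$\sum_{i,j}x_ix_j\,1_{(i\text{ and }j\text{ are connected in }G(\mathbf x,q))}.$$

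Almost surely no edge arrives exactly at time $1$. So, as $q\uparrow1$, this sum increases to its value at $q=1$. Therefore $S(t-)$ and $S(t)$ have the same law. Since $S(t-)\le S(t)$, they are almost surely equal, and $\mathbf X$ is almost surely continuous at $t$.

In particular $\mathbf X(t)=\mathbf X^\circ(t)$ almost surely, for each $t$. The eternal multiplicative coalescent $\mathbf X$ thus has the marginals that define $\mu(\kappa,\tau,\mathbf c)$, and $\mathbf X^\circ$ is a modification of it. $\square$

*Remark 5.1.* The convention at merging times cannot be dropped. If $\mathbf c=\mathbf 0$, then $B^t(s)$ is jointly continuous. Two points of one excursion at time $t$ then lie in one excursion at some earlier time. Hence $\|\mathbf X^\circ(t)\|^2\le S(t-)$, and Lemma 8 gives $\mathbf X^\circ(t)=\mathbf X(t-)$ for every $t$. So in this case $\mathbf X^\circ$ is the left-continuous version of the coalescent, and the càdlàg assertion in [11] is to be read with touching excursions joined.
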